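\documentclass[leqno, 12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\End}{\mathrm{End}}

\begin{document}

\title{A short proof of Mesyan's dichotomy for endomorphism rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $M$ be a nonzero finitely generated module, $E$ the
endomorphism ring of a direct sum of $\aleph_0$ copies of $M$, and
$D$ its diagonal subring. Mesyan proved that, up to adjoining
finitely many elements, the subring of $E$ defined by any preorder
on the summands is equivalent to exactly one of $D$ and $E$. When
$\End(M)$ is simple, this covers every closed subring containing
$D$. We give a short proof, in which both alternatives come from
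one matrix identity. We also obtain his theorem on $2$-generator
subsemigroups in a few lines from an argument of Banach.
\end{abstract}

\section{Introduction}

Let $M$ be a nonzero finitely generated left module over a ring
$R$, and let $E = \End_R(\bigoplus_\Omega M)$, with $\Omega$
countably infinite. The elements of $E$ are the row-finite
matrices over $\End_R(M)$. Those supported on a preorder $\rho$ on
$\Omega$ form a subring $E(\rho)$, which contains the ring $D$ of
diagonal matrices. Call two subrings equivalent if they become
equal when a suitable finite subset of $E$ is adjoined to both.
The main theorem of Mesyan's paper~\cite{ZM} (Theorem~23 and
Corollary~24 there) says that each $E(\rho)$ is equivalent to
exactly one of $D$ and $E$, and that if $\End_R(M)$ is simple, the
same is true of every closed subring containing $D$. Its model is
the classification of closed permutation groups by Bergman and
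Shelah~\cite{BS}; for transformation monoids, see~\cite{ZM2}
and~\cite{MMMP}.

We will derive this theorem from one observation
(Lemma~\ref{image}). If $p, q : \Omega \to \Omega$ are maps and
$p$ is finite-to-one, then multiplying on the left and right by
two fixed matrices turns the matrices supported on a relation into
those supported on its image under $p \times q$. Now, every
infinite relation with finite rows is such an image of the
diagonal, while $\Omega \times \Omega$ is such an image of every
relation with infinitely many infinite rows. These two facts give
the two alternatives.

The only earlier proof that we know is the one in~\cite{ZM}. There
the small subrings are reduced to $D$ in three stages, by way of a
$2$-generation theorem and the lower-triangular matrices. The
large ones are divided into two cases by a lemma that extracts a
nested or a disjoint family from a family of infinite sets, and
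the nested case passes through both triangular rings. The proof
below needs neither the $2$-generation theorem, nor the triangular
rings, nor the extraction lemma.

Several ingredients do come from~\cite{ZM}. Lemma~\ref{image} is a
common generalization of the factorizations in Proposition~12 and
in the proof of Proposition~21 of that paper. Lemma~\ref{separate}
is the diagonal argument of its Theorem~10, with the powers of one
relation in place of ring words and their balls. The passage from
closed subrings to preorders is its Proposition~19.

In the next section we reprove the other result announced in the
abstract of~\cite{ZM}, the $2$-generation theorem; the later
sections do not depend on it. Sections~3 and~4 contain the whole
proof of the classification. We finish by observing that the
hypothesis of simplicity in the statement about closed subrings
cannot be weakened.

\section{Two generators for a countable set}

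Throughout, rings and subrings are unital, $M$ is a nonzero left
$R$-module, and endomorphisms act on the right. In this section
only, $M$ need not be finitely generated, and $\Omega$ may be any
infinite set.

The result below is~\cite[Theorem~1]{ZM}. For vector spaces it is
due to Magill~\cite{Magill}, and algebras with an infinite basis
are treated in~\cite{AMS}. The construction is the one that
Banach~\cite{Banach} gave for Sierpi\'nski's theorem on self-maps
of a set (see also~\cite[Section~2]{MMMP}). We merely phrase it in
terms of a universal property, so that products follow by duality.

\begin{theorem}
If $N = \bigoplus_\Omega M$ or $N = \prod_\Omega M$, then any
$f_0, f_1, \ldots \in \End_R(N)$ lie in a multiplicative
subsemigroup of $\End_R(N)$ generated by two elements.
\end{theorem}

\begin{proof}
In the first case $N \cong \bigoplus_{n \geq 0} N$. The
coordinate injections thus give elements $\iota_n \in \End_R(N)$
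such that an endomorphism $v$ can be defined, uniquely, by
prescribing all the products $\iota_n v$. Define $u$, $a$, and $b$
by
$$\iota_n u = f_n, \qquad \iota_n a = \iota_{n+1}, \qquad
\iota_0 b = u, \qquad \iota_{n+1} b = \iota_n \iota_0 \qquad (n
\geq 0).$$
Then $\iota_n ab = \iota_n \iota_0$ for all $n$, so $ab =
\iota_0$. Hence $f_n = (\iota_0 a^n)(\iota_0 b) = aba^{n+1}b^2$.
In the second case $N \cong \prod_{n \geq 0} N$, and the same
argument applies with the coordinate projections in place of the
$\iota_n$ and the order of multiplication reversed.
\end{proof}

\section{Matrices supported on a relation}

From here on $M$ is finitely generated, $\Omega = \{1, 2,
\dots\}$, $N = \bigoplus_\Omega M$, $E = \End_R(N)$, and $A =
\End_R(M)$. A homomorphism $M \to N$ has its image in finitely
many summands, so $E$ is the ring of matrices $f = (f_{ij})_{i,j
\in \Omega}$ over $A$ that have finitely many nonzero entries in
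each row. We denote the matrix units by $e_{ij}$, the subring of
diagonal matrices by $D$, and the subring generated by a set $X$
by $\langle X \rangle$.

\begin{definition}
Subrings $S$ and $S'$ of $E$ are \emph{equivalent}, written $S
\approx S'$, if $\langle S \cup U \rangle = \langle S' \cup U
\rangle$ for some finite $U \subseteq E$.
\end{definition}

In particular, $S \approx S'$ whenever $S \subseteq S' \subseteq
\langle S \cup U \rangle$ with $U$ finite.

\begin{definition}
The \emph{rows} of a relation $\rho \subseteq \Omega \times
\Omega$ are the sets $\rho_i = \{j : (i,j) \in \rho\}$. We write
$E(\rho)$ for the set of $f \in E$ such that $f_{ij} = 0$ whenever
$(i,j) \notin \rho$.
\end{definition}

The first lemma keeps the two classes apart.

\begin{lemma}\label{separate}
If $U \subseteq E$ is finite and $0 \neq a \in A$, then some $f
\in E$ with all entries in $\{0, a\}$ lies outside $\langle D \cup
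U \rangle$. In particular, $D \not\approx E$.
\end{lemma}

\begin{proof}
Let $\sigma$ consist of the diagonal and all positions where a
member of $U$ has a nonzero entry. Its rows are finite, and hence
so are those of its powers $\sigma \subseteq \sigma^2 \subseteq
\cdots$ under composition of relations. As $E(\sigma^m)E(\sigma^n)
\subseteq E(\sigma^{m+n})$, the union of the sets $E(\sigma^n)$ is
a subring containing $D \cup U$. For each $n$ choose $j_n$ with
$(n, j_n) \notin \sigma^n$. The matrix with $a$ in the positions
$(n, j_n)$ and $0$ elsewhere belongs to $E$ but to no
$E(\sigma^n)$.
\end{proof}

The second lemma supplies all the generators that we will adjoin.

\begin{lemma}\label{image}
Let $p, q : \Omega \to \Omega$ be maps, with $p$ finite-to-one,
and let $\sigma = \{(p(k), q(l)) : (k,l) \in \rho\}$ be the image
of a relation $\rho$ under $p \times q$. Then $E(\sigma) \subseteq
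gE(\rho)h$ for some $g, h \in E$.
\end{lemma}

\begin{proof}
Let $g$ have $1$ in the positions $(p(k), k)$, and let $h$ have
$1$ in the positions $(l, q(l))$, all other entries being $0$.
Both matrices are row-finite, and for every $s \in E$,
$$(gsh)_{ij} = \sum_{p(k) = i,\ q(l) = j} s_{kl}.$$
Given $f \in E(\sigma)$, choose for each $(i,j) \in \sigma$ one
preimage $(k,l) \in \rho$, and put $s_{kl} = f_{ij}$. Let the
remaining entries of $s$ be $0$. Row $k$ of $s$ has no more
nonzero entries than row $p(k)$ of $f$, so $s \in E(\rho)$, and
the formula gives $gsh = f$.
\end{proof}

\section{Preorders and closed subrings}

We retain the notation of Section~3. If $\rho$ is a preorder, then
$E(\rho)$ contains $D$ by reflexivity and is a subring by
transitivity.

\begin{theorem}\label{main}
For a preorder $\rho$ on $\Omega$, exactly one of $E(\rho) \approx
E$ and $E(\rho) \approx D$ holds. More precisely,
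\begin{enumerate}
\item[$(1)$] if $\rho_i$ is infinite for infinitely many $i$, then
$E(\rho) \approx E$;
\item[$(2)$] otherwise, $E(\rho) \approx D$.
\end{enumerate}
\end{theorem}

\begin{proof}
The two conclusions are incompatible, by Lemma~\ref{separate}.

(1) Let $k_1 < k_2 < \cdots$ be indices of infinite rows. Running
through $\Omega \times \Omega$ in a sequence, pick for each pair
$(i,j)$ an element $l_{ij} \in \rho_{k_i}$ different from the
finitely many picked before. (This is the classical way of
shrinking countably many infinite sets to disjoint ones.) Put
$p(k_i) = i$ and $q(l_{ij}) = j$, and let each of $p$ and $q$ fix
the points where it is not yet defined. Then $p$ is at most
two-to-one, and $p \times q$ maps $\rho$ onto $\Omega \times
\Omega$. By Lemma~\ref{image}, $E = gE(\rho)h$ for some $g, h \in
E$.

(2) Set
$$\sigma = \{(i,j) \in \rho : \rho_i \text{ is finite}\} \cup
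\{(i,j) : |i-j| \leq 1\},$$
and list its elements without repetition as $(p(k), q(k))$, $k \in
\Omega$. Thus $p \times q$ maps the diagonal onto $\sigma$, and
$p$ is finite-to-one because the rows of $\sigma$ are finite. By
Lemma~\ref{image}, $E(\sigma) \subseteq gDh$ for some $g, h \in
E$.

The nonzero entries of any $f \in E(\rho)$ outside $\sigma$ lie in
finitely many rows, so $f$ is a member of $E(\sigma)$ plus
finitely many matrices $ae_{ij}$ with $a \in A$. Each $ae_{ij}$ is
a product of members of $E(\sigma)$, namely $ae_{ii}$ and the
matrices $e_{k,k \pm 1}$ that lead from $i$ to $j$. Therefore $D
\subseteq E(\rho) \subseteq \langle D \cup \{g, h\} \rangle$.
\end{proof}

The \emph{function topology} on $E$ is the topology of pointwise
convergence on the discrete set $N$. An entry $f_{ij}$ is
determined by the values of $f$ on finitely many generators of the
$i$th summand, so it is a locally constant function of $f$. In
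particular, $D$ is closed.

\begin{corollary}\label{closed}
If $A$ is a simple ring $($for instance, if $M$ is a simple
module$)$, then every subring $S \supseteq D$ of $E$ that is
closed in the function topology is equivalent to exactly one of
$D$ and $E$. Hence these subrings form exactly two equivalence
classes.
\end{corollary}

\begin{proof}
The relation $\rho = \{(i,j) : e_{ij} \in S\}$ is a preorder, so
by Theorem~\ref{main} it is enough to show that $S = E(\rho)$.
Since $D \subseteq S$, the set $\{a \in A : ae_{ij} \in S\}$ is a
two-sided ideal of $A$. It is therefore $A$ when $(i,j) \in \rho$,
and $0$ otherwise. For $f \in S$ we have $f_{ij}e_{ij} =
e_{ii}fe_{jj} \in S$, whence $f \in E(\rho)$. Conversely, if $f
\in E(\rho)$, then $(e_{11} + \cdots + e_{nn})f$ is a finite sum
of matrices $ae_{ij}$ with $(i,j) \in \rho$, and so lies in $S$.
These elements converge to $f$, so $f \in S$.
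\end{proof}

This completes the classification. Lemma~\ref{separate} also
yields a converse to the corollary.

\begin{proposition}
If $A$ is not simple, then some closed subring $S \supseteq D$ of
$E$ is equivalent to neither $D$ nor $E$.
\end{proposition}

\begin{proof}
Let $J$ be a nonzero proper ideal of $A$. Reduction modulo $J$
maps $E$ onto the ring $\bar{E}$ of row-finite matrices over
$A/J$. Let $S$ be the preimage of the diagonal subring $\bar{D}
\subseteq \bar{E}$. It is closed, being defined by the conditions
$f_{ij} \in J$ for $i \neq j$. Lemma~\ref{separate}, with $0 \neq
a \in J$, shows that $S \not\approx D$. If $S \approx E$, then
$\bar{D} \approx \bar{E}$ in $\bar{E}$, contrary to the same lemma
for $R = M = A/J$.
\end{proof}

\end{document}
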